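\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LX}{\mathcal LX}
\newcommand{\map}{\mathrm{map}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\id}{\mathrm{id}}

\title{String topology of classifying spaces by acyclic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chataur and Menichi proved that $H_*(\mathcal LBG)$ is a homological conformal
field theory when $G$ is a finite group, or a connected topological group with
finite dimensional homology over the ground field. We give a short and
self-contained proof of their theorem, in every characteristic and with all the
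signs. One application of acyclic models provides the wrong way maps for both
kinds of groups, together with their formal properties. One elementary
computation in the top homology of $G^n$ provides the orientations.
\end{abstract}

\vspace{3mm}\noindent{\bf AMS Classification}: 55P50, 55R12, 55R35, 57R56

\vspace{2mm}\noindent{\bf Key words}: string topology, classifying space,
acyclic models, integration along the fibre, props

\vspace{5mm}

\centerline{\bf Introduction}
\vspace{2mm}

String topology began with the operations found by M.~Chas and D.~Sullivan on the
free loop homology of a closed oriented manifold~\cite{CS}. V.~Godin extended them
to operations parametrized by the homology of moduli spaces of
surfaces~\cite{Godin}. D.~Chataur and L.~Menichi~\cite{CM} discovered a structure
of the same kind for a classifying space $X=BG$. Write $\LX=\map(S^1,X)$. A
cobordism $F$ from $p$ circles to $q$ circles gives two restriction maps
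$$\LX^p\xleftarrow{\ \inc\ }\map(F,X)\xrightarrow{\ \out\ }\LX^q,$$
and their operations are the composites $\out_*\circ\inc_!$, taken in families.

Their proof obtains $\inc_!$ from the Becker--Gottlieb transfer for finite groups,
and from the Serre spectral sequence for connected groups. The orientations needed
in the second case are the delicate point. They come from Sullivan chord diagrams,
from the theory of finite dimensional Hopf algebras, and from the abelianization of
the automorphism group of a free group.

Later work has enlarged the theory when $G$ is a compact Lie group. K.~Behrend,
G.~Ginot, B.~Noohi and P.~Xu treat oriented stacks by means of a bivariant
theory~\cite{BGNX}. C.~Guldberg adds open strings~\cite{Guldberg}. In
characteristic~$2$, R.~Hepworth and A.~Lahtinen replace surfaces by graphs, using
fibrewise Pontryagin--Thom constructions~\cite{HL}. K.~Kuribayashi and L.~Menichi
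have corrected some signs in the original construction~\cite{KM}.

Here we keep the original theorem and the original operations, and we shorten the
proof. Three observations do the work.

\begin{itemize}
\item If the fibres of a fibration have no homology above degree $n$, then a
natural chain map of degree $n$ from the base to the total space is determined, up
to homotopy, by its values on points. The construction of wrong way maps and all
their properties follow at once, for finite and for connected groups.
\item For a connected group, every identity between orientations can be tested over
the constant loops. There it is a statement about wedges of circles, and gluing
becomes a wedge sum. This proves the compatibility with the determinant prop, which
is asserted without proof in~\cite[Section 11.5]{CM}.
\item The top homology of $G\times G$ is fixed by $(u,v)\mapsto(uv,v)$ for degree
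reasons. Together with a unipotence argument, this replaces both the structure
theory of Hopf algebras and that of automorphisms of free groups.
\end{itemize}

The proof uses only basic singular homology and homotopy theory, the classification
of surfaces, and the Euclidean algorithm.

\vspace{2mm}\noindent{\em Sources of the ideas.}
The correspondences, the comparison with a path fibration in Lemma~\ref{arcs}, and
the statements of Lemma~\ref{detone} and Proposition~\ref{degree} come
from~\cite{CM}. So does the symplectic argument in Lemma~\ref{detone}. The use of
families of cobordisms follows~\cite{HL}. Acyclic models are due to Eilenberg and
Mac~Lane~\cite{EM}, integration along the fibre is classical~\cite{BH}, and chain
level transfers for smooth bundles appear for instance in~\cite{BB}. Step~1 of
Proposition~\ref{degree} is the invariance of an integral in a Hopf
algebra~\cite{LS}. Step~3 adapts the idea of Gerstenhaber and Rothaus~\cite{GR} of
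studying a word map modulo decomposables. Summing over components for a finite
group is the method of Dijkgraaf and Witten~\cite{DW}.

\section{Plan of the paper and results}

Homology has coefficients in a field $\F$ unless otherwise stated, and
$C_*$ denotes singular chains. Spaces are compactly generated, and fibration means
Serre fibration. Section numbers in~\cite{CM} refer to its arXiv version.

\vspace{2mm}\noindent{\bf Main Theorem} (Chataur--Menichi){\bf.} {\it

\noindent(1) Let $X=BG$ with $G$ a finite group. Then $H_*(\LX)$ is a counital
non-unital homological conformal field theory.

\noindent(2) Let $X$ be a simply connected space such that $H_*(\Omega X)$ is finite
dimensional, with top degree $d$. Then $H_*(\LX)$ is a non-unital non-counital
homological conformal field theory of dimension $d$.

\noindent In both cases the operation attached to a family of cobordisms is
$\out_*\circ\inc_!$.}

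\vspace{2mm}
Part (2) applies to $X=BG$ for every path connected topological group $G$ with
$H_*(G)$ finite dimensional. The words ``of dimension $d$'' refer to the twist by
the $d$-th power of the determinant line, as in the precise form of the theorem
given in~\cite[Section 11]{CM}. We call the two parts {\em case (1)} and
{\em case (2)}, and we put $d=0$ in case~(1). We do not treat the further results
of~\cite{CM}, such as the refinement of case~(1) to spectra.

\vspace{2mm}\noindent{\bf Section 2} constructs the wrong way maps.

\vspace{1mm}\noindent{\bf Section 3} describes the prop which acts.

\vspace{1mm}\noindent{\bf Sections 4 and 5} define the operations and check the
axioms, assuming the existence of compatible orientations
(Proposition~\ref{key}).

\vspace{1mm}\noindent{\bf Sections 6 and 7} construct these orientations in
case~(2) and in case~(1).

\section{Wrong way maps}

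\subsection{Construction}
Let $\pi:E\to B$ be a fibration. For a space $Y$ over $B$, put $E_Y=Y\times_BE$.
In particular we have the fibres $E_b$, and a space $E_\sigma$ for each singular
simplex $\sigma:\Delta^k\to B$. The inclusion of any fibre into $E_\sigma$ is a weak
equivalence, so the groups $H_n(E_b)$ form a local system on $B$.

\begin{defin}
Suppose that no fibre of $\pi$ has homology in degrees $>n$. An {\em orientation of
degree $n$} of $\pi$ is a section $\omega=(\omega_b)_{b\in B}$ of the local system
$H_n(E_b)$.
\end{defin}

The fibres may be empty or disconnected, and $\omega_b$ need not be a generator.
Orientations can be pulled back.

A {\em chain transfer of degree $n$} is a family of linear maps
$$t:C_*(Y)\to C_{*+n}(E_Y),\qquad \partial t=(-1)^nt\partial,$$
natural in the space $Y$ over $B$. Taking $Y=\{b\}$ gives its {\em fibre classes}
$[t(b)]\in H_n(E_b)$. Taking $Y=\Delta^1$ shows that they form a section of the
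local system.

\begin{lem}\label{models}
Every orientation of degree $n$ is the family of fibre classes of a chain transfer.
This chain transfer is unique up to natural chain homotopy.
\end{lem}

\begin{proof}
For $\sigma:\Delta^k\to B$, let $\iota_\sigma$ be the identity simplex of
$\Delta^k$, regarded as a space over $B$ through $\sigma$. A natural linear map $t$
amounts to an arbitrary choice of chains $t(\iota_\sigma)\in C_{k+n}(E_\sigma)$. We
choose them by induction on $k$.

For $k=0$ take cycles representing the classes $\omega_b$. For $k\geq1$ the chain
$t(\partial\iota_\sigma)$ is already defined and is a cycle. It is a boundary: for
$k=1$ because $\omega$ is a section, and for $k\geq 2$ because
$H_{k-1+n}(E_\sigma)=0$. Choose $t(\iota_\sigma)$ with boundary
$(-1)^nt(\partial\iota_\sigma)$.

For uniqueness, let $t$ have zero fibre classes. We construct a natural $s$ with
$t=\partial s+(-1)^ns\partial$ by the same induction. The chain
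$t(\iota_\sigma)-(-1)^ns(\partial\iota_\sigma)$ is a cycle. It is a boundary: for
$k=0$ by hypothesis, and for $k\geq1$ because $H_{k+n}(E_\sigma)=0$. Choose
$s(\iota_\sigma)$ with this boundary.
\end{proof}

Taking $Y=B$, we obtain for each oriented fibration a well defined map
$$\pi_!:H_*(B)\to H_{*+n}(E),$$
which depends linearly on $\omega$. The identity of $B$, oriented by the class of a
point, has $\id_!=\id$.

\subsection{Properties}
Let $\pi:E\to B$ and $\pi':E'\to B'$ be fibrations with orientations $\omega$ and
$\omega'$ of degrees $n$ and $n'$. Let $t$ and $t'$ be corresponding chain
transfers.

\vspace{2mm}\noindent{\bf Naturality.} {\it Suppose that $n=n'$. Let $g:E\to E'$
cover $h:B\to B'$, with $g_*\omega_b=\omega'_{h(b)}$ for all $b$. Then
$g_*\pi_!=\pi'_!h_*$.}

\begin{proof}
On spaces over $B$, both $g\circ t$ and $t'$ are chain transfers for $h^*E'\to B$.
They have the same fibre classes, so they are homotopic.
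\end{proof}

\noindent{\bf Composition.} {\it Suppose that $B'=E$ and that no fibre of $\pi\pi'$
has homology in degrees $>n+n'$. Then the classes
$$(\omega'\circ\omega)_b:=(E'_{E_b}\to E_b)_!(\omega_b)$$
orient $\pi\pi'$, and $(\pi\pi')_!=\pi'_!\pi_!$.}

\begin{proof}
The composite $t'\circ t$ is a chain transfer with these fibre classes.
\end{proof}

\noindent{\bf Product.} {\it Orient $\pi\times\pi'$ by the classes
$\omega_b\times\omega'_{b'}$. Then}
$$(\pi\times\pi')_!(a\times a')=(-1)^{n'|a|}\,\pi_!a\times\pi'_!a'.$$

\begin{proof}
Use the Eilenberg--Zilber map for $\times$. Both sides then come from maps
$C_*(Y)\otimes C_*(Y')\to C_*(E_Y\times E'_{Y'})$ which are natural in $(Y,Y')$ and
commute with $\partial$ up to $(-1)^{n+n'}$. They agree in homology on pairs of
points, and $E_\sigma\times E'_{\sigma'}$ has no homology in degrees $>n+n'$. So the
uniqueness argument of Lemma~\ref{models} applies, by induction on the total degree
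of $\iota_\sigma\otimes\iota_{\sigma'}$.
\end{proof}

In particular, for a projection $Z\times B\to B$ oriented by a fixed class
$\omega\in H_n(Z)$, the wrong way map is $a\mapsto\omega\times a$.

\subsection{Comparison with the classical maps}\label{comparison}
This subsection is not needed for the construction. It shows that our operations
are those of~\cite{CM}. By naturality we may suppose that $B$ is a CW complex.

A chain transfer preserves the filtrations by the skeleta of $B$. Hence it maps the
Serre spectral sequence of $\id_B$ to that of $\pi$, raising the fibre degree by
$n$. Over a cell the fibration is trivial up to weak equivalence, and by
Lemma~\ref{models} the transfer there is naturally homotopic to $\omega\times-$.
Therefore $\pi_!$ is the composite
$$H_l(B)\xrightarrow{\ \omega\ }H_l(B;\mathcal H_n(E_b))=E^2_{l,n}
\twoheadrightarrow E^\infty_{l,n}\subset H_{l+n}(E).$$
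This is the integration along the fibre of~\cite[Section 2.2]{CM}, with the sign
convention in which the fibre is written first. The need to fix such a sign for the
product formula was pointed out in~\cite{KM}.

For a finite covering, the sum of the lifts of a simplex is a chain transfer, so
$\pi_!$ is the usual transfer. The fibrations of Section~\ref{finite} are fibrewise
weakly equivalent to finite coverings. So for them too we recover the transfer used
in~\cite{CM}.

\section{Props and field theories}

\subsection{Cobordisms}
A cobordism $F$ from $p$ to $q$ is a compact oriented surface whose boundary
consists of $p$ incoming and $q$ outgoing parametrized circles. We call $F$
{\em admissible} if each component has an incoming circle and, in case~(2), also an
outgoing circle. These are the conditions meant by ``counital non-unital'' and
``non-unital non-counital''~\cite[Section 3.7]{CM}. They are preserved by disjoint
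union $F\sqcup F'$ and by gluing $F'\circ F$.

Let $D(F)$ be the group of diffeomorphisms of $F$ fixing the boundary. As usual we
take them to be the identity on a collar. This does not change the homotopy type of
$D(F)$, and it allows them to be glued. Let $\inc_F:\map(F,X)\to\LX^p$ be the
restriction fibration.

\begin{lem}\label{arcs}
Suppose that each component of $F$ has an incoming and an outgoing circle, and put
$n=-\chi(F)$. Then $F$ deformation retracts onto a graph obtained by attaching $n$
arcs to $\partial_{\inc}F$. Consequently $\inc_F$ is fibre homotopy equivalent to a
pull-back of the $n$-th power of the path fibration $X^{[0,1]}\to X\times X$.
\end{lem}

\begin{proof}
We may suppose that $F$ is connected, of genus $g$. By the classification of
surfaces, $F$ is obtained from $\partial_{\inc}F\times[0,1]$ by attaching disjoint
bands to $\partial_{\inc}F\times\{1\}$. We need $p-1$ bands to connect the annuli,
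$2g$ to create the genus, and $q-1$ to divide the outgoing circle. Retract the bands
onto their cores, prolonged down to $\partial_{\inc}F$. A map from the resulting
graph to $X$ consists of $p$ loops and of $n$ paths with prescribed ends.
\end{proof}

\subsection{The determinant line}
In case~(1) put $\delta(F)=\F$, in degree $0$, with the obvious products.

In case~(2), the group $V(F)=H_1(F,\partial_{\inc}F;\Z)$ is free of rank
$n=-\chi(F)$ by Lemma~\ref{arcs}. Let $\delta(F)$ be the line in degree $dn$
spanned by symbols $[e]$, one for each ordered basis $e$ of $V(F)$, with the
relations
$$[ge]=(\det g)^d\,[e],\qquad g\in GL(V(F)).$$
We have $V(F\sqcup F')=V(F)\oplus V(F')$. The homology sequence of the triple
$(F'\circ F,F,\partial_{\inc}F)$ reduces to
$$0\to V(F)\to V(F'\circ F)\to V(F')\to0.$$
So we can define
$$[e]\sqcup[e']=[e,e'],\qquad[e']\circ[e]=[\tilde e',e],$$
where $\tilde e'$ is any lift of $e'$.

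This is the $d$-th tensor power of the determinant prop
of~\cite{Costello,Godin} and \cite[Section 11.4]{CM}, through the identification
$$[e]=(-1)^{\binom d2\binom n2}(e_1\wedge\dots\wedge e_n)^{\otimes d}.$$
Indeed, multiplying two such tensors factor by factor produces the Koszul sign
$(-1)^{\binom d2nn'}$, and $\binom{n+n'}2=\binom n2+\binom{n'}2+nn'$. If $d$ is even
or $\F$ has characteristic $2$, then $\delta$ only records the degree $-d\chi(F)$.

\begin{lem}\label{detone}
The group $D(F)$ acts trivially on $\delta(F)$.
\end{lem}

\begin{proof}
Only case~(2) needs a proof. Use rational coefficients, and let $R\subset H_1(F)$
be spanned by the boundary circles. The sequence of the pair
$(F,\partial_{\inc}F)$ gives an invariant filtration of $V(F)\otimes\mathbb Q$ with
three quotients: a quotient of $R$, the space $H_1(F)/R$, and a subspace of
$H_0(\partial_{\inc}F)$. The action on the first and the third is trivial. The
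second is the homology of the capped surface, and the action preserves its
symplectic intersection form. So all three determinants are $1$.
\end{proof}

\subsection{The prop}
A {\em family} of cobordisms over $B$ is a bundle $S\to B$ with admissible fibre $F$
and structure group $D(F)$. Let $S_F\to BD(F)$ be the universal family. Gluing and
disjoint union can be performed fibrewise, over the product of the bases. The
families $S_{F'}\circ S_F$ and $S_F\sqcup S_{F'}$ are classified by maps
\begin{align*}
\mathrm{gl}&:BD(F')\times BD(F)\to BD(F'\circ F),\\
\mathrm{un}&:BD(F)\times BD(F')\to BD(F\sqcup F').
\end{align*}
Put
$$\mathcal P(p,q)=\bigoplus_F\delta(F)\otimes H_*(BD(F)),$$
the sum being over the isomorphism classes of admissible cobordisms from $p$ to $q$.
By Lemma~\ref{detone}, the lines $\delta$ of isomorphic cobordisms are canonically
identified. The two products of the prop $\mathcal P$ are
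\begin{align}
(o'\otimes a')\circ(o\otimes a)
&=(-1)^{|a'||o|}\,(o'\circ o)\otimes\mathrm{gl}_*(a'\times a),\label{vert}\\
(o\otimes a)\sqcup(o'\otimes a')
&=(-1)^{|a||o'|}\,(o\sqcup o')\otimes\mathrm{un}_*(a\times a').\label{horiz}
\end{align}
The identities and the symmetries are the elements $1\otimes[\mathrm{pt}]$ attached
to unions of cylinders. In case~(2), $1$ denotes the symbol of the empty basis.

\begin{defin}[{\cite[Sections 3.6, 3.7 and 11]{CM}}]
A {\em homological conformal field theory} of the type considered in the Main
Theorem is a graded vector space $A$ with linear maps of degree zero
$$\Phi:\mathcal P(p,q)\to\mathrm{Hom}(A^{\otimes p},A^{\otimes q})$$
which preserve identities, symmetries and composition, and which take $\sqcup$ to
the tensor product of maps.
\end{defin}

\section{Definition of the operations}

Everything that depends on the hypotheses on $X$ is contained in the next
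proposition. It is proved in Sections~\ref{connected} and~\ref{finite}.

\begin{proposition}\label{key}
For each admissible $F$, the fibres of $\inc_F$ have no homology in degrees
$>-d\chi(F)$. There are orientations $\omega(o)$ of $\inc_F$ of degree $-d\chi(F)$,
linear in $o\in\delta(F)$, with the following properties.
\begin{enumerate}
\item[(a)] They are natural for isomorphisms of cobordisms.
\item[(b)] For a union of cylinders, $\omega(1)$ is the class of a point in each
fibre.
\item[(c)] $\omega(o\sqcup o')=\omega(o)\times\omega(o')$.
\item[(d)] $\omega(o'\circ o)=\omega(o')\circ\omega(o)$.
\end{enumerate}
\end{proposition}

In (d) we write $\inc_{F'\circ F}=\inc_F\circ\rho$, where
$$\rho:\map(F'\circ F,X)\to\map(F,X)$$
is the restriction. This map is the pull-back of $\inc_{F'}$ along
$\out:\map(F,X)\to\LX^q$, and it is oriented by the pull-back of $\omega(o')$.

Let $S\to B$ be a family with fibre $F$, and let $E(S)\to B$ be the associated
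bundle with fibre $\map(F,X)$. Restriction to the boundary gives
$$B\times\LX^p\xleftarrow{\ \inc\ }E(S)\xrightarrow{\ \out\ }\LX^q.$$
Locally on $B$, the left map is $\id\times\inc_F$. So it is a fibration. By (a) and
Lemma~\ref{detone}, the transition functions preserve $\omega(o)$, which therefore
orients this fibration.

\begin{defin}
For $o\in\delta(F)$, put
$$\mu(S,o)=\out_*\circ\inc_!:H_*(B\times\LX^p)\to H_{*-d\chi(F)}(\LX^q).$$
For $a\in H_*(BD(F))$ and $x\in H_*(\LX)^{\otimes p}=H_*(\LX^p)$, put
$$\Phi(o\otimes a)(x)=\mu(S_F,o)(a\times x).$$
\end{defin}

If $h:B\to BD(F)$ classifies $S$, then naturality gives
\begin{equation}\label{basechange}
\Phi(o\otimes h_*a)(x)=\mu(S,o)(a\times x).
\end{equation}

\section{Prop structure}

We now deduce the Main Theorem from Proposition~\ref{key}. Write $S=S_F$,
$S'=S_{F'}$, $B=BD(F)$ and $B'=BD(F')$.

\vspace{2mm}\noindent{\bf Identities and symmetries.}
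Let $F$ be a union of cylinders, regarded as a family over a point. The projection
of $F$ onto $\partial_{\inc}F$ gives a section $s$ of $\inc_F$. By (b) and
naturality applied to $s$, we have $\inc_!=s_*$. So the operation is induced by
$\out\circ s$, which is the required permutation of the factors of $\LX^p$.

\vspace{2mm}\noindent{\bf Disjoint union.}
We have $E(S\sqcup S')=E(S)\times E(S')$. By (c) and the product formula,
\begin{multline*}
\mu(S\sqcup S',o\sqcup o')(a\times a'\times x\times x')\\
=(-1)^{|a'||x|+|o'|(|a|+|x|)}\,\mu(S,o)(a\times x)\times\mu(S',o')(a'\times x').
\end{multline*}
Put $\alpha=o\otimes a$ and $\alpha'=o'\otimes a'$. By \eqref{horiz} and
\eqref{basechange}, this says that
$$\Phi(\alpha\sqcup\alpha')(x\otimes x')
=(-1)^{|\alpha'||x|}\,\Phi(\alpha)(x)\otimes\Phi(\alpha')(x').$$

\vspace{2mm}\noindent{\bf Gluing.}
Let $F$ go from $p$ to $q$, and $F'$ from $q$ to $r$. A map on a glued surface is a
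pair of maps which agree on the common boundary. So the square below is a pull-back.
$$\xymatrix@C=38pt{
&E(S'\circ S)\ar[r]^-{g}\ar[d]_{\rho}&E(S')\ar[d]^{\inc'}\ar[r]^-{\out'}&\LX^r\\
B'\times B\times\LX^p&B'\times E(S)\ar[l]^-{\id\times\inc}\ar[r]_-{\id\times\out}
&B'\times\LX^q}$$
The incoming map of $S'\circ S$ is $(\id\times\inc)\rho$, and by (d) its orientation
is the composite one. Composition, naturality and the product formula give, in this
order,
\begin{align*}
\mu(S'\circ S,o'\circ o)(a'\times a\times x)
&=\out'_*\,g_*\,\rho_!\,(\id\times\inc)_!(a'\times a\times x)\\
&=\out'_*\,\inc'_!\,(\id\times\out)_*(\id\times\inc)_!(a'\times a\times x)\\
&=(-1)^{|a'||o|}\,\mu(S',o')\bigl(a'\times\mu(S,o)(a\times x)\bigr).
\end{align*}
By \eqref{vert} and \eqref{basechange}, this says that
$\Phi(\alpha'\circ\alpha)=\Phi(\alpha')\circ\Phi(\alpha)$. \qed

\section{The case of connected groups}\label{connected}

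Let $X$ be as in case~(2). Fix a base point and put $\Omega=\Omega X$, which is path
connected. For a pointed space $K$ put $M(K)=\map_*(K,X)$, and let $f^\#$ denote
precomposition with a pointed map $f$. Let $W_n$ be the wedge of $n$ circles. Then
$M(W_n)=\Omega^n$, the $n$-th cartesian power of $\Omega$. Its top homology is
$H_{dn}(\Omega^n)=H_d(\Omega)^{\otimes n}$.

\subsection{The top class}

\begin{proposition}\label{degree}
The space $H_d(\Omega)$ is a line. If $h$ is a pointed homotopy equivalence of
$W_n$, then $h^\#$ acts on $H_{dn}(\Omega^n)$ as multiplication by
$(\det H_1(h;\Z))^d$.
\end{proposition}

\begin{proof}
Up to homotopy, $h$ is given by $n$ words $h_1,\dots,h_n$ in the free group
$\pi_1(W_n)$. The map $h^\#$ evaluates these words on $n$ loops.

{\em Step 1: shears and inversion.} Call {\em shears} the four self-equivalences
$$(u,v)\mapsto(uv,v),\quad(vu,v),\quad(u,uv),\quad(u,vu)$$
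of $\Omega\times\Omega$. Let $x,y\in H_d(\Omega)$, and write the coproduct of $y$ as
$\sum y'\otimes y''$. The first shear sends $x\times y$ to
$\sum(x\cdot y')\times y''$. The Pontryagin product $x\cdot y'$ vanishes if
$|y'|>0$, and the only other term of the coproduct is $1\otimes y$. So $x\times y$ is
fixed. The same argument applies to the other three shears. Hence shears and their
inverses act trivially on $H_{2d}(\Omega\times\Omega)$.

Each of the three steps
$$(u,v)\mapsto(uv,v)\mapsto(uv,u^{-1})\mapsto(v,u^{-1})$$
is, up to homotopy, a shear or the inverse of a shear. If $j$ denotes the inversion
of loops, we deduce that
$$x\times y=(-1)^d\,y\times j_*x\qquad\text{for all }x,y\in H_d(\Omega).$$
For $x\neq0$ this forces $y$ to be a multiple of $x$, so $H_d(\Omega)$ is a line.
Taking $y=x$ gives $j_*x=(-1)^dx$. Thus the formula of the proposition holds for a
shear in two of the $n$ coordinates, and for the inversion of one coordinate.

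{\em Step 2: reduction.} These equivalences induce on $H_1(W_n;\Z)$ the elementary
matrices and the sign changes, which generate $GL_n(\Z)$ by the Euclidean algorithm.
Both sides of the formula are multiplicative in $h$. So we may suppose that
$H_1(h;\Z)$ is the identity.

{\em Step 3: unipotence.} Let $J=H^{>0}(\Omega^n)$, a nilpotent ideal, and let
$z\in H^{>0}(\Omega)$. The multiplication of $\Omega$ pulls $z$ back to
$z\times1+1\times z$ plus an element of $H^{>0}(\Omega)\otimes H^{>0}(\Omega)$.
Hence, for two words $\lambda,\nu:\Omega^n\to\Omega$,
$$(\lambda\nu)^*z\equiv\lambda^*z+\nu^*z\pmod{J^2}.$$
So the class of $\lambda^*z$ modulo $J^2$ depends only on the image of $\lambda$ in
the abelianization $\Z^n$. In particular
$h_i^*z\equiv\mathrm{pr}_i^*z\pmod{J^2}$. The classes $\mathrm{pr}_i^*z$ generate
the algebra $H^*(\Omega^n)$. Therefore $h^\#$ acts trivially on $J/J^2$, and hence on
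every $J^k/J^{k+1}$. Its action on $H^*(\Omega^n)$ is thus unipotent. A unipotent
automorphism of the line $H^{dn}(\Omega^n)$ is the identity.
\end{proof}

Fix a generator $w$ of $H_d(\Omega)$. Let $F$ be admissible and put
$K_F=F/\partial_{\inc}F$. By Lemma~\ref{arcs} there is a pointed homotopy equivalence
$f:W_n\to K_F$. The circles of $W_n$ give a basis $e(f)$ of $V(F)$. Define a linear
map $\theta:\delta(F)\to H_{dn}(M(K_F))$ by
\begin{equation}\label{theta}
(f^\#)_*\,\theta[e(f)]=w^{\times n}.
\end{equation}
Any other choice of $f$ is homotopic to some $fh$. This multiplies both $[e(f)]$ and
$(f^\#)_*^{-1}(w^{\times n})$ by the sign $(\det H_1(h;\Z))^d$, the second by
Proposition~\ref{degree}. So \eqref{theta} holds for {\em every} $f$. These are the
orientation classes used in~\cite[Section 11.5]{CM}.

\subsection{Proof of Proposition~\ref{key} in case (2)}
By Lemma~\ref{arcs}, the fibres of $\inc_F$ are equivalent to $\Omega^n$, so they
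have no homology in degrees $>dn$. Their homology forms a local system pulled back
from the simply connected space $X^{2n}$, so this system is constant. Moreover
$\LX^p$ is path connected. An orientation of $\inc_F$ is therefore the same thing as
a top class in a single fibre. We take the fibre over the constant loops at the base
point, which is $M(K_F)$, and we let $\omega(o)$ be the orientation with value
$\theta(o)$ there.

It suffices to check (a)--(d) in this fibre. Property (a) holds because
\eqref{theta} is valid for every $f$. Property (b) is the case $n=0$. For (c), take
the wedge of two equivalences, since $K_{F\sqcup F'}=K_F\vee K_{F'}$.

For (d), put $K=K_F$ and $K''=K_{F'\circ F}$, so that $K''/K=K_{F'}$. Put
$n'=-\chi(F')$. By Lemma~\ref{arcs} for $F'$, the space $K''$ deformation retracts
onto $K$ with $n'$ arcs attached. Since $K$ is path connected, we can join the ends
of these arcs to the base point by paths in $K$. We get a pointed map
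$s:W_{n'}\to K''$ such that
$$W_{n'}\vee K\to K''\qquad\text{and}\qquad f':W_{n'}\xrightarrow{s}K''\to K_{F'}$$
are homotopy equivalences. Choose an equivalence $f:W_n\to K$, and put $e=e(f)$ and
$e'=e(f')$. The equivalence $(s,f):W_{n'}\vee W_n\to K''$ has basis
$(\tilde e',e)$.

Over $M(K)$, compare the fibration $\rho$ with a projection:
$$\xymatrix{
M(K'')\ar[rr]^-{(s^\#,\rho)}\ar[dr]_{\rho}&&\Omega^{n'}\times M(K)\ar[dl]\\
&M(K).}$$
On the fibres over the constant map, the horizontal arrow is $f'^\#$, which takes
$\theta[e']$ to $w^{\times n'}$. As $M(K)$ is path connected, it takes the
orientation of $\rho$ to the constant orientation $w^{\times n'}$. By naturality and
the product formula, it takes $\rho_!\theta[e]$ to $w^{\times n'}\times\theta[e]$.
Applying $\id\times f^\#$, we find
$$\bigl((s,f)^\#\bigr)_*\,\rho_!\theta[e]=w^{\times(n'+n)}.$$
By \eqref{theta}, this means that
$\rho_!\theta[e]=\theta[\tilde e',e]=\theta([e']\circ[e])$, which is (d). \qed

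\section{The case of finite groups}\label{finite}

Call a space $Z$ {\em essentially finite} if it is weakly equivalent to a finite set,
possibly empty. Let $[Z]\in H_0(Z)$ be the sum of the classes of its path
components. This class is preserved by weak equivalences, and
$[Z\times Z']=[Z]\times[Z']$. So a fibration with essentially finite fibres $E_b$ is
oriented in degree $0$ by the classes $[E_b]$.

Let $\rho:Z'\to Z$ be such a fibration, and suppose that $Z$ is also essentially
finite. Choose a point $z$ in each component of $Z$. By the homotopy exact sequence,
the inclusion $\coprod_zZ'_z\to Z'$ is a weak equivalence. Hence $Z'$ is essentially
finite and
\begin{equation}\label{count}
\rho_![Z]=[Z'].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{key} in case (1)]
Let $X=BG$ and let $F$ be admissible. Remove an open disc from each component which
has no outgoing circle, and regard the new circles as outgoing. This gives a
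cobordism $F_0$. By Lemma~\ref{arcs}, the fibres of $\inc_{F_0}$ are equivalent to a
power of $\Omega X$, which is weakly equivalent to $G$. So they are essentially
finite.

The restriction $\map(F,X)\to\map(F_0,X)$ is a pull-back of a power of
$\map(D^2,X)\to\LX$. A fibre of the latter map is either empty or equivalent to the
double loop space of $X$, which is weakly contractible. By the preceding paragraph
on fibrations, the fibres of $\inc_F$ are essentially finite.

Let $\omega(1)$ be the sum of the components in each fibre. Properties (a), (b) and
(c) are immediate, and (d) is \eqref{count}.
\end{proof}

This completes the proof of the Main Theorem.

\end{document}
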